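# Additive estimators are minimax for additive functionals: sparsity, adaptation and the effective sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate $\sum_i\varphi_i(\theta_i)$ from independent observations $Y_i\sim P_{i,\theta_i}$. For arbitrary dominated experiments, arbitrary functions $\varphi_i$ and every sparsity level, an estimator of the form $\sum_i\psi_i(Y_i)$ is minimax up to an absolute constant. This gives a one-observation variational formula for the minimax risk. Next, we determine which risk profiles are adaptively attainable for a linear functional in an arbitrary convex i.i.d. model. A two-point criterion is exact up to a triple logarithm, and this factor cannot be improved. Finally, we answer a question of Pensky in the negative: the effective sample size $s^2/n$ does not govern sparse deconvolution, even for a Gaussian functional in Gaussian noise. We identify the true exponent in that case.

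Throughout, $C$ and $c$ denote positive constants, absolute unless stated otherwise.

## 1. Results

### 1.1 The minimax risk

Let $Y_1,\dots,Y_n$ be independent, with $Y_i\sim P_{i,\theta_i}$ and $\theta_i$ in an arbitrary set $\Theta_i$. Each family $\{P_{i,\vartheta}\}$ is assumed dominated. The target is
$$T(\theta)=\sum_{i=1}^n\varphi_i(\theta_i).$$
For $K\subset\prod_i\Theta_i$, put
$$R(K)=\inf_{\hat T}\sup_{\theta\in K}\mathbb E_\theta(\hat T-T(\theta))^2 .$$
Let $R_{\rm add}(K)$ be the same infimum restricted to *additive* estimators $\sum_i\psi_i(Y_i)$.

**Previous work.** Pensky [P] sought a general theory of this problem and its i.i.d. counterpart, with or without sparsity. Her results concern convolution models with prescribed Fourier decay.

For Gaussian noise, rates are known for particular functionals such as $\sum\theta_i$, $\sum\theta_i^2$ and $\sum|\theta_i|^\gamma$ [CL04, CL11, CCT17, CCT20]. Collier and Comminges [CC] treat a class of nonsmooth functionals with bounded parameters and sparsity $s\gtrsim\sqrt n$. Xie and Huang [XH] treat weighted sums under sub-Weibull noise. Near-optimality of linear estimators is known for linear functionals on convex classes [IK, DL, JN09], and for a class of properties of discrete distributions [VV].

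The most general previous result is due to Polyanskiy and Wu [PW]. For identical coordinates and a cost constraint, they bound the risk of an additive estimator by a $\chi^2$-modulus of continuity. They prove a matching lower bound when that modulus dominates the fluctuations of $T(\theta)$ under i.i.d. priors. This restriction is intrinsic to the modulus. On sparse vectors it is infinite whenever $\varphi$ is unbounded, which excludes even $\sum\theta_i$ and $\sum|\theta_i|$.

Our first theorem places no condition on the functional or the noise, and the coordinates need not be identical. Let $c_i:\Theta_i\to[0,\infty)$ be costs, with $c_i(o_i)=0$ for some $o_i\in\Theta_i$. For $s>0$ put
$$K_s=\Big\{\theta:\sum_ic_i(\theta_i)\le s\Big\}.$$
These classes include sparse vectors, weighted $\ell_p$ balls for all $p>0$, and hyperrectangles.

**Theorem 1.**

(a) Suppose that the costs take values in $\{0,1\}$ and $s$ is an integer, or that all costs are at most $s/2$. Then
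$$R_{\rm add}(K_s)\le535\,R(K_s).$$

(b) For arbitrary costs, $R_{\rm add}(K_s)\le535\,R(K_{2s})$.

(c) For $K=\prod_i\Theta_i$, $R_{\rm add}(K)\le\frac{21}4R(K)$.

Section 2.3 shows that $K_{2s}$ cannot be replaced by $K_s$ in (b).

Now let all coordinates share the same $\Theta\ni0$, $\{P_\vartheta\}$ and $\varphi$. Write $R(n,s)$ for the minimax risk over vectors with at most $s$ nonzero coordinates.

**Corollary 1.** For all integers $1\le s\le n$,
$$\frac{M(n,s)}{535}\le R(n,s)\le M(n,s),$$
where
$$M(n,s)=\inf_\psi\Big\{(n-s)\operatorname{Var}_0\psi+s\sup_\vartheta\operatorname{Var}_\vartheta\psi+s^2\sup_\vartheta|\mathbb E_\vartheta\psi-\varphi(\vartheta)|^2\Big\}.\tag{1}$$
Moreover, some $\psi$ makes the braces at most $535\,R(n,s)$.

Thus the minimax risk is given by a convex program involving one observation.

### 1.2 Adaptation

Let $\mathcal F$ be convex, let $f\mapsto P_f$ be an affine map into a dominated family of laws, and let $\Phi:\mathcal F\to\mathbb R$ be affine. We observe $n$ i.i.d. draws from $P_f$, and $\|\cdot\|_f$ denotes the norm of $L^2(P_f^n)$. This covers linear functionals in density estimation, deconvolution and general mixture models.

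A *risk profile* is a function $r:\mathcal F\to(0,\infty)$ with convex sublevel sets and $r_*=\inf r>0$. For example, $r$ may prescribe an accuracy on each member of a nested family of smoothness or sparsity classes. Its attainability is measured by
$$\Lambda(r)=\inf_{\hat\Phi}\sup_f\frac{\|\hat\Phi-\Phi(f)\|_f}{r(f)}.$$

**Previous work.** Lepski [L] discovered that adaptation has a price, and Brown and Low [BL] gave a general two-point lower bound for it. Cai and Low [CL05] developed a matching theory in Gaussian white noise. Juditsky and Nemirovski [JN18] treat finite unions of convex sets in other observation schemes, at a fixed confidence level and with a loss logarithmic in the number of sets. Adaptation to sparsity for linear functionals of a mean vector is studied in [CCTV, XH].

For laws $P,Q$ with densities $p,q$, and for $L\ge2$, put
$$H_L(P,Q)=1-\int p^{1/L}q^{1-1/L}.$$
Define the two-point quantity
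$$\Gamma(r)=\sup\frac{|\Phi(f')-\Phi(f)|}{\rho},$$
where the supremum is over $0<\sigma\le\rho$ and $f,f'\in\mathcal F$ such that
$$r(f)\le\sigma,\qquad r(f')\le\rho,\qquad nH_L(P_f,P_{f'})\le1,\qquad L=2+\log(\rho/\sigma).\tag{2}$$
Define $\Gamma_H(r)$ in the same way with the Hellinger constraint $nH_2\le L$ in place of $nH_L\le1$. Finally, let
$$\lambda(x)=1+\log\big(1+\log(1+\log x)\big).$$

**Theorem 2.** The following hold for every such model, functional and risk profile.

(a) $\Gamma(r)\le30\,\Lambda(r)$.

(b) There is an estimator with
$$\|\hat\Phi-\Phi(f)\|_f\le C\,\Gamma(r)\,\lambda\big(r(f)/r_*\big)\,r(f)\qquad\text{for all }f\in\mathcal F.$$

(c) $\Lambda(r)\le C\,\Gamma_H(r)$. If $r$ takes only $J$ values, then also $\Lambda(r)\le C(1+\log J)\,\Gamma(r)$.

The triple logarithm is sharp:

(d) For every integer $N\ge2$ there are a finite mixture model, a linear functional and a profile with $\Lambda(r)\ge1/4$, $\Gamma(r)\le3/N$ and $\lambda(\sup r/r_*)\le CN$.

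Theorems 1 and 2 together handle unknown sparsity for deterministic $\theta$ and possibly unbounded $\varphi$. In the setting of Corollary 1, let $0<r_1\le\dots\le r_n<\infty$ satisfy, for some $D\ge1$,
$$r_s^2\ge sR(n,1),\qquad r_k\le D(k/s)^Dr_s\quad(k\ge s).\tag{3}$$
By Corollary 1 we can fix $\psi$ whose bias $b(\vartheta)=\mathbb E_\vartheta\psi-\varphi(\vartheta)$ satisfies $b(0)=0$ and
$$n\operatorname{Var}_0\psi+\sup_\vartheta\operatorname{Var}_\vartheta\psi+\sup_\vartheta b(\vartheta)^2\le CR(n,1).\tag{4}$$
Let $\mathcal F$ be the finitely supported laws on $\Theta$, and let $\Gamma$ be the two-point quantity for
$$P_f=\int P_\vartheta\,df,\qquad\Phi(f)=n\int b\,df,\qquad r(f)=r_{\lceil nf(\vartheta\ne0)\rceil\vee1}.$$

**Corollary 2.** If an estimator of $T$ has root mean squared error at most $\Lambda r_s$ on $s$-sparse vectors for all $s$, then $\Gamma\le C_D(1+\Lambda)$. Conversely, some estimator has root mean squared error at most $C\big(1+\Gamma\lambda(r_s/r_1)\big)r_s$ on $s$-sparse vectors, for all $s$ simultaneously.

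### 1.3 The effective sample size

Pensky [P, Section 4] studies $Y_i=\theta_i+\xi_i$, where the $\theta_i$ are i.i.d. with law $(1-s/n)\delta_0+(s/n)f_0$. She estimates $\int\varphi f_0$ at the nonsparse rate for sample size $s^2/n$. She asks for a matching lower bound for every functional and noise law, and establishes one for polynomially tailed noise and in the regime of logarithmic rates.

Take standard Gaussian noise and
$$\varphi(\vartheta)=e^{-\kappa\vartheta^2/2},\quad\kappa>1,\qquad s=\lfloor n^\nu\rfloor,\quad\tfrac12<\nu<1 .$$
Her rate is then $(s^2/n)^{-1/\kappa}$ up to logarithms. We show that it is suboptimal by a power of $n$.

Write $z=x+iy$, $a=\nu-\frac12$ and $A=\nu/2$. Let $\mathcal S$ be the set of subharmonic functions $u$ on $\mathbb C$ with
$$u\le0\ \text{ on }\mathbb R,\qquad u(z)\le\min\{a+|z|^2/2,\ A+y^2/2\}.$$
Put
$$\mathcal E=\sup_{u\in\mathcal S}\ \sup_{y\ge0}\ \{u(iy)-\kappa y^2/2\},\qquad\gamma(\nu,\kappa)=\mathcal E/a .$$

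**Theorem 3.** As $n\to\infty$,
$$R(n,s)/s^2=(s^2/n)^{-\gamma(\nu,\kappa)+o(1)}.$$
This rate is also attained in Pensky's model, uniformly over all $f_0$. For every $\nu\in(\frac12,1)$,
$$\frac1\kappa<\gamma(\nu,\kappa)\le\frac4\pi\arctan\frac1\kappa,\qquad\text{and}\qquad\lim_{\nu\downarrow1/2}\gamma(\nu,\kappa)=\frac4\pi\arctan\frac1\kappa .$$

## 2. Proof of Theorem 1

We turn an arbitrary estimator into an additive one by taking its Hájek projection [H] under a product prior. Projection does not increase variance. The bias of the projection is governed by the derivative of the original bias with respect to the prior, and the mean value theorem supplies a prior at which this derivative is small. Duality then removes the dependence on the prior.

### 2.1 Duality

For $\psi=(\psi_i)$ put $b_i(\vartheta)=\mathbb E_\vartheta\psi_i-\varphi_i(\vartheta)$ and
$$b_\psi(\theta)=\sum_ib_i(\theta_i),\qquad v_\psi(\theta)=\sum_i\operatorname{Var}_{\theta_i}\psi_i .$$
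For a prior $\mu$, let $b_\psi(\mu)$ and $v_\psi(\mu)$ be the averages of these functions.

**Lemma 1.** Suppose $K$ contains every vector that differs from $(o_i)$ in at most one coordinate. Suppose that for all finite sets $\Theta_i'\ni o_i$ and all priors $\mu,\mu',\mu''$ on $K'=K\cap\prod_i\Theta'_i$ there is $\psi$, with $\psi_i\in L^2(P_{i,\vartheta})$ for all $\vartheta\in\Theta_i'$, such that
$$v_\psi(\mu)\le V,\qquad b_\psi(\mu')-b_\psi(\mu'')\le2B .$$
Then a single $\psi$ satisfies $v_\psi\le V$ and $|b_\psi|\le B$ on $K$.

*Proof.* Fix the finite sets. The finitely many functions
$$v_\psi(\theta)-V,\qquad b_\psi(\theta')-b_\psi(\theta'')-2B\qquad(\theta,\theta',\theta''\in K')$$
are convex in $\psi$. By hypothesis, each convex combination of them is nonpositive at some $\psi$. By finite-dimensional separation, for each $\epsilon\in(0,1)$ some $\psi$ makes all of them at most $\epsilon$.

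Add constants so that $b_i(o_i)=0$ for each $i$. For $\vartheta\in\Theta'_i$, the norm of $\psi_i$ in $L^2(P_{i,\vartheta})$ is then bounded independently of $\epsilon$ and of the finite sets. Take weak limits along an ultrafilter as $\epsilon\to0$ and the finite sets exhaust the $\Theta_i$. This gives functions $\psi_{i,\vartheta}\in L^2(P_{i,\vartheta})$. Any two of them agree almost everywhere for $P_{i,\vartheta}\wedge P_{i,\vartheta'}$, since both are the weak limit in $L^2$ of that measure.

A dominated family has a countable subfamily with the same common null sets [HS]. Patching the $\psi_{i,\vartheta}$ over the supports of the densities in this subfamily gives one measurable $\psi_i$ that represents all of them.

Variances are weakly lower semicontinuous and means are weakly continuous. Hence $v_\psi\le V$, and $b_\psi$ has oscillation at most $2B$ on $K$. Adding a constant centres the bias. ∎

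### 2.2 The projection

We prove (a). By rescaling the $\varphi_i$, it suffices to start from an estimator $\hat T$ with risk at most $1$ on $K=K_s$. It may be taken nonrandomized, by Jensen's inequality. Divide the costs by $s$, and put
$$S=\sum_jc_j(\theta_j),\qquad S_i=S-c_i(\theta_i),\qquad w(x)=(1-2x)_+ .$$
Under either hypothesis of (a), we have $c_i\le1$ and
$$w(S_i)>0\quad\Longrightarrow\quad\theta\in K.\tag{5}$$

Fix finite sets and priors as in Lemma 1, and write $\mu_i,\mu_i',\mu_i''$ for the marginals. For $t\in[0,1]$, let $\mathbb E_t$ refer to independent $\theta_i$ with laws
$$\tfrac34\delta_{o_i}+\tfrac18\mu_i+\tfrac18\big(t\mu_i'+(1-t)\mu_i''\big).$$
Then $\mathbb E_tS\le1/4$. Put $Z=w(S)\,(\hat T(Y)-T(\theta))$. Since $Z$ vanishes off $K$, we have $\mathbb E_tZ^2\le1$.

The function $t\mapsto\mathbb E_tZ$ is a polynomial with values in $[-1,1]$ on $[0,1]$. By the mean value theorem, we can fix $t$ with
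$$\frac{d}{dt}\mathbb E_tZ\le2.\tag{6}$$

Below, conditioning on $(\theta_i,Y_i)=(\vartheta,y)$ means integrating out the other pairs, so it is defined for every $\vartheta\in\Theta_i'$. Put $W=\mathbb E_tw(S)$ and $W_i=\mathbb E_tw(S_i)$. Then
$$\tfrac12\le W\le W_i\le W+2\,\mathbb E_tc_i(\theta_i).$$
Define
$$h_i(\vartheta,y)=\mathbb E_t[Z\mid\vartheta,y],\qquad e_i(\vartheta,y)=W_i^{-1}\,\mathbb E_t\big[w(S_i)(\hat T-T)\mid\vartheta,y\big].$$
The weight $w(S_i)$ does not involve $\theta_i$, and $T$ is additive. Therefore
$$e_i(\vartheta,y)=\psi_i(y)-\varphi_i(\vartheta)$$
for a function $\psi_i$ that does not depend on $\vartheta$. This defines our additive estimator.

By (5), Minkowski's inequality and the Lipschitz bound on $w$,
$$\|e_i(\vartheta,\cdot)\|\le1,\qquad\|W_ie_i(\vartheta,\cdot)-h_i(\vartheta,\cdot)\|\le2c_i(\vartheta),\tag{7}$$
where the norms are those of $L^2(P_{i,\vartheta})$. The same bounds show that the defining integrals converge almost surely.

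*Variance.* The pairs $(\theta_i,Y_i)$ are independent, so the centred $h_i$ are projections of $Z$ onto mutually orthogonal subspaces. Hence $\sum_i\operatorname{Var}_th_i\le1$. Since the law of $\theta_i$ dominates $\mu_i/8$,
$$\sum_i\int\operatorname{Var}_\vartheta h_i(\vartheta,\cdot)\,d\mu_i(\vartheta)\le8 .$$
Also $\sum_i\int c_i^2\,d\mu_i\le1$. By (7), $W_i\ge1/2$ and the triangle inequality,
$$v_\psi(\mu)\le4(\sqrt8+2)^2<94 .$$

*Bias.* By the product rule, (6) says that
$$\sum_i\int\mathbb E_\vartheta h_i(\vartheta,\cdot)\,d(\mu_i'-\mu_i'')(\vartheta)\le16 .$$
By (7),
$$|Wb_i(\vartheta)-\mathbb E_\vartheta h_i(\vartheta,\cdot)|\le2c_i(\vartheta)+2\,\mathbb E_tc_i(\theta_i).$$
Integrated against either $\mu_i'$ or $\mu_i''$ and summed over $i$, the right side is at most $5/2$. Thus
$$b_\psi(\mu')-b_\psi(\mu'')\le21/W\le42 .$$

Lemma 1 now gives a single $\psi$ with
$$v_\psi\le94,\qquad|b_\psi|\le21\qquad\text{on }K.\tag{8}$$
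Its risk is at most $94+441=535$, proving (a). In the original scale, the weak-limit argument of Lemma 1 lets the risk of $\hat T$ decrease to $R(K)$. So (8) holds with the bounds $94R(K)$ and $21\sqrt{R(K)}$.

For (b), delete from each $\Theta_i$ the points of cost greater than $s$, and apply (a) with budget $2s$.

For (c), take $w\equiv1$ and the priors $\frac13\mu_i+\frac23(t\mu_i'+(1-t)\mu_i'')$. Now $e_i=h_i$, and the same argument gives $V=3$ and $2B=3$. The risk is at most $3+9/4$. ∎

### 2.3 The formula, and the need for doubling

*Proof of Corollary 1.* Given $\psi$ with bias $b$, the estimator $\sum_i\psi(Y_i)-(n-s)b(0)$ has risk at most the braces in (1).

Conversely, let $R=R(n,s)<\infty$, and average the estimator in (8) over permutations of the coordinates. By convexity the bounds persist, and all $\psi_i$ now equal one function $\psi$. At the vector with $s$ coordinates equal to $\vartheta$ and the rest zero,
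$$(n-s)\operatorname{Var}_0\psi+s\operatorname{Var}_\vartheta\psi\le94R,\qquad|(n-s)b(0)+sb(\vartheta)|\le21\sqrt R .$$
Adding the constant $(n-s)b(0)/s$ to $\psi$ finishes the proof. ∎

To see that (b) fails without doubling, take $n\ge2$ and $\Theta=\{0,1,2\}$, with costs $0,1/n,1$ and $\varphi=\mathbf 1_{\{2\}}$. Let
$$P_0=\delta_0,\qquad P_1=(1-1/n)\delta_1+\delta_2/n,\qquad P_2=\delta_2.$$
Estimate $1$ if one observation equals $2$ and all others equal $0$, and estimate $0$ otherwise. This shows $R(K_1)\le1/n$.

If an additive estimator has risk $\epsilon$ on $K_1$, vectors with one nonzero entry force $\psi_i(2)-\psi_i(1)=1+O(\sqrt\epsilon)$ for all $i$. Its variance at $(1,\dots,1)$ is then $(1-1/n)(1+O(\sqrt\epsilon))^2$. Hence $\epsilon\ge c$.

## 3. Proof of Theorem 2

Write $\mathcal F(\rho)=\{r\le\rho\}$. We use repeatedly that $H_L(P,\cdot)$ is convex and vanishes at $P$.

### 3.1 The lower bound

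This is a constrained risk inequality in the spirit of [BL]. Suppose $\|\hat\Phi-\Phi(f)\|_f\le\Lambda r(f)$ for all $f$. Take $f,f'$ satisfying (2), with $\Delta=|\Phi(f')-\Phi(f)|>0$. Put $f''=(f+f')/2\in\mathcal F(\rho)$, $P=P_f^n$ and $Q=P_{f''}^n$. Then
$$\int(dP)^{1/L}(dQ)^{1-1/L}\ge\Big(1-\frac1{2n}\Big)^n\ge\frac12 .$$

Let $E=\{|\hat\Phi-\Phi(f)|\ge\Delta/4\}$ and $x=(4\Lambda\rho/\Delta)^2$. Markov's inequality gives $P(E)\le xe^{4-2L}$ and $Q(E^c)\le x$. If $x\le e^{-4}$, Hölder's inequality bounds the integral above by
$$P(E)^{1/L}+Q(E^c)^{1-1/L}\le2e^{-2}<\tfrac12,$$
a contradiction. So $\Delta\le4e^2\Lambda\rho\le30\Lambda\rho$, proving (a).

### 3.2 One-sided estimators

We treat $\Gamma$ and $\Gamma_H$ together. Fix $\sigma\le\rho$ with $\mathcal F(\sigma)\ne\emptyset$. Put $L=2+\log(\rho/\sigma)$ and $\alpha=L-1$.

- For $\Gamma$, set $d=nH_L$ and $\beta=1$.
- For $\Gamma_H$, set $d=nH_2/L$ and $\beta=\alpha$.

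For $f\in\mathcal F(\sigma)$ and $f'\in\mathcal F(\rho)$, the difference $|\Phi(f')-\Phi(f)|$ is at most $\rho(1+d)$ times the relevant supremum. Indeed, if $d>1$, apply its definition to $f$ and $f+(f'-f)/d$. If the supremum is zero, $\Phi$ is therefore constant. If it is infinite, there is nothing to prove. Otherwise rescale $\Phi$ so that it equals $1$.

The next lemma is an asymmetric version of the construction in [JN09].

**Lemma 2.** There is an additive statistic $G$ such that
$$\mathbb E_f\,e^{\alpha(G-\Phi(f))/\rho}\le e^{-8\alpha}\quad\text{on }\mathcal F(\sigma),\qquad\mathbb E_f\,e^{\beta(\Phi(f)-G)/\rho}\le e^{10\beta}\quad\text{on }\mathcal F(\rho).$$

*Proof.* For a function $g$ of one observation, put
$$U(g,f)=\frac n\alpha\int(e^{\alpha g}-1)\,dP_f-\frac{\Phi(f)}\rho,\qquad U'(g,f')=\frac n\beta\int(e^{-\beta g}-1)\,dP_{f'}+\frac{\Phi(f')}\rho .$$
Fix $f\in\mathcal F(\sigma)$ and $f'\in\mathcal F(\rho)$, and let $p,q$ be the densities of $P_f,P_{f'}$. The pointwise minimizer of $U+U'$ is $g=\log(q/p)/(\alpha+\beta)$. There the two integral terms sum to
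$$-n\Big(\frac1\alpha+\frac1\beta\Big)\Big(1-\int p^{\beta/(\alpha+\beta)}q^{\alpha/(\alpha+\beta)}\Big)\le-d,$$
so $U+U'\le1$.

Clip this $g$ to $[-B,B]$, where $B=\log(4n)$. Wherever clipping occurs,
$$pe^{\alpha g}/\alpha+qe^{-\beta g}/\beta\le2(p+q)e^{-B}.$$
Hence clipping increases $U+U'$ by at most $1$.

The set $\{|g|\le B\}$ is weakly compact in $L^2$ of a dominating probability measure. On it, $U+U'$ is convex and norm-continuous in $g$, hence weakly lower semicontinuous. It is affine in $(f,f')$. Under these conditions the minimax theorem [F] allows us to interchange $\min_g$ and $\sup_{f,f'}$. So one $g$ satisfies $\sup_fU+\sup_{f'}U'\le2$.

Set
$$G=\rho\Big(\sum_ig(Y_i)-\sup_{f\in\mathcal F(\sigma)}U(g,f)-8\Big).$$
Both claims follow from
$$\mathbb E\exp\sum_ih(Y_i)\le\exp\sum_i\big(\mathbb Ee^{h(Y_i)}-1\big).\qquad∎\tag{9}$$

### 3.3 The adaptive estimator

Let $\rho_j=2^jr_*$, for those $j\ge0$ with $\mathcal F(\rho_j)\ne\emptyset$. Apply Lemma 2 with $\rho=\rho_j$ and $\sigma=\rho_je^{2-L}$, for every $L\in\{2,4,8,\dots\}$ such that $\mathcal F(\sigma)\ne\emptyset$. The number $m_j$ of these values satisfies
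$$1\le m_j\le\log_2\big(2+\log(\rho_j/r_*)\big).$$
Let $G_j^-$ be the minimum of the resulting statistics.

Let $f\in\mathcal F(\rho_j)$, and take the largest dyadic $L\le2+\log(\rho_j/r(f))$. Then $f\in\mathcal F(\sigma)$ and $\alpha\ge\frac12\log(\rho_j/r(f))$. Since $x_+^2\le e^x$, Lemma 2 gives
$$\|(G_j^--\Phi(f))_+\|_f\le\rho_je^{-4\alpha}\le r(f)^2/\rho_j.\tag{10}$$
In the other direction, when $\beta=1$ we have $\mathbb E_fe^{(\Phi(f)-G_j^-)/\rho_j}\le m_je^{10}$. Hence
$$\|(\Phi(f)-G_j^-)_+\|_f\le(11+\log m_j)\rho_j.\tag{11}$$
Applying the construction to $-\Phi$ gives statistics $G_j^+$ with the mirror-image properties.

Starting from $0$, define successively
$$\hat\Phi_j=\max\{G_j^-,\ \min(\hat\Phi_{j-1},G_j^+)\}.$$
Let $\hat\Phi=\limsup_j\hat\Phi_j$, or $0$ if this is infinite. This is a variant of Lepski's method.

Given $f$, let $k$ be the first index with $r(f)\le\rho_k$, so that $\rho_k\le2r(f)$. The value $\hat\Phi_k$ lies between $G_k^-$ and $G_k^+$. By induction, writing $\Phi=\Phi(f)$,
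$$\sup_{j\ge k}|\hat\Phi_j-\Phi|\le|G_k^--\Phi|+|G_k^+-\Phi|+\sum_{j>k}\big[(G_j^--\Phi)_++(\Phi-G_j^+)_+\big].$$
By (10) and (11), the right side has norm at most $C(1+\log m_k)\,r(f)$. This proves (b).

For the Hellinger bound in (c), we have $\beta=L-1$, and each statistic satisfies
$$\|(\Phi-G-10\rho_j)_+\|_f\le\rho_j/(L-1).$$
Summing over dyadic $L$ replaces the right side of (11) by $12\rho_j$.

If $r$ takes $J$ values, let $\sigma$ range instead over those values that are at most $\rho_j$. Then (10) still holds and $m_j\le J$. This proves (c).

### 3.4 Sharpness

Let $n=N^2$ and $M=4^N$. Put $r_0=1$, and define recursively, for $1\le k\le M$,
$$r_k^2=2^{-k}\Big(\frac12\prod_{1\le m<k}\epsilon_m\Big)^n,\qquad L_k=2+\log\frac N{r_k},\qquad\epsilon_k=\frac{e^{-2L_k}}n .$$
One observation is a vector of bits $(Z_0,\dots,Z_M)$. The bits are independent under each of the following laws.

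- Under $Q_0$: $Z_0=1$, and $Z_m\sim\mathrm{Ber}(1/N)$ for $m\ge1$.
- Under $Q_k$, $k\ge1$: $Z_0\sim\mathrm{Ber}(1/2)$, $Z_m\sim\mathrm{Ber}(\epsilon_m)$ for $1\le m\le k$, and $Z_m\sim\mathrm{Ber}(1/N)$ for $m>k$.

Let $\mathcal F$ be the simplex of weights $(f_0,\dots,f_M)$, with $P_f=\sum f_kQ_k$ and $\Phi(f)=f_0$. Put $r(f)=r_k$, where $k$ is the least index with $f_k>0$. Since $r_k$ decreases, the sublevel sets are faces of the simplex.

The recursion gives $\log(1/r_M)\le(Cn)^M$. Hence $\lambda(1/r_M)\le CN$.

*The bound $\Gamma\le3/N$.* Take $f,f'$ satisfying (2), with $f_0\ne f_0'$. Then $\rho\ge1$. We may assume $\rho\le N$, since $|f_0-f_0'|\le1$.

If $f_0>0$, then $\sigma\ge1$. The function $\tau\mapsto1-\int p^\tau q^{1-\tau}$ is concave and nonnegative, so $H_2\le(L/2)H_L$. Thus $nH_2\le L/2\le\rho^2$. Looking at $Z_0$, and using $\mathrm{TV}\le\sqrt{2H_2}$, we get
$$|f_0-f_0'|\le2\sqrt2\,\rho/N .$$

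Otherwise $r(f)=r_k$ for some $k\ge1$, and $L\le L_k$. Suppose $f_0'>3/N$. The event $\{Z_k=1\}$ has probability $\epsilon_k$ under $P_f$ and probability $\eta>3/n$ under $P_{f'}$. Now $H_L$ is the integral of the nonnegative function
$$p/L+(1-1/L)q-p^{1/L}q^{1-1/L}.$$
Restricting to this event and using Hölder's inequality,
$$H_L\ge\eta/2-\eta(\epsilon_k/\eta)^{1/L}\ge\eta\,(1/2-e^{-2})>1/n .$$
This contradicts (2). Hence $\Gamma\le3/N$.

*The bound $\Lambda\ge1/4$.* Suppose an estimator has root mean squared error at most $\Lambda r$, and let $E=\{\hat\Phi>1/2\}$. Then
$$Q_0^n(E^c)\le4\Lambda^2,\qquad Q_k^n(E)\le4\Lambda^2r_k^2\quad(k\ge1).$$
Let $E_k$ be the event that $Z_k=0$ in all $n$ observations. On $E_k$ we have $dQ_0^n/dQ_k^n\le2^{-k}r_k^{-2}$, so
$$Q_0^n(E\cap E_k)\le4\Lambda^22^{-k}.$$
Under $Q_0^n$ the events $E_1,\dots,E_M$ are independent, each with probability $(1-1/N)^{N^2}\ge1/M$. Therefore
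$$\tfrac12\le Q_0^n\Big(\bigcup_kE_k\Big)\le8\Lambda^2 .$$
This proves (d). ∎

### 3.5 Proof of Corollary 2

On $s$-sparse vectors, $\sum\psi(Y_i)-T(\theta)-\sum b(\theta_i)$ is centred. By (3) and (4), its variance is at most $Cr_s^2$. So estimating $T(\theta)$ and estimating $\sum b(\theta_i)$ are equivalent, up to an error of norm $Cr_s$.

By (9), the proof of Theorem 2(b) remains valid for independent observations whose *average* law is $P_f$. Taking $f$ to be the empirical law of $\theta$ gives the upper bound.

For the lower bound, draw the $\theta_i$ i.i.d. from $f$, and put $s=\lceil nf(\vartheta\ne0)\rceil\vee1$. Then $\sum b(\theta_i)$ has mean $\Phi(f)$ and variance at most $s\sup b^2\le Cr_s^2$. The number $X$ of nonzero entries satisfies $\mathbb Ee^{X/s}\le e^2$, so (3) gives $\mathbb E\,r_{X\vee1}^2\le C_Dr_s^2$. We thus obtain an estimator of $\Phi(f)$ with error at most $C_D(1+\Lambda)r(f)$, and Theorem 2(a) applies. ∎

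## 4. Proof of Theorem 3

In this section, constants may depend on any quantity that is fixed as $n\to\infty$. Put $t=\log n$ and
$$m(z)=\min\{ta+|z|^2/2,\ tA+y^2/2\}.$$
Note that $a<A$, $s^2/n\asymp e^{2ta}$ and $s\asymp e^{2tA}$. Since $\sqrt{2a}\,|y|\in\mathcal S$, we have $\mathcal E\ge a/\kappa>0$.

Write $F(\vartheta)=\mathbb E_\vartheta\psi$. Expansion in Hermite polynomials shows that $F$ is entire and
$$\operatorname{Var}_\vartheta\psi=V_\vartheta(F):=\sum_{k\ge1}\frac{F^{(k)}(\vartheta)^2}{k!}.$$
Conversely, a real entire $F$ with all $V_\vartheta(F)$ finite arises from some $\psi$: the Hermite series centred at different $\vartheta$ agree, by completeness of the Gaussian family. So (1) becomes
$$M(n,s)=\inf_F\Big\{(n-s)V_0(F)+s\sup_\vartheta V_\vartheta(F)+s^2\sup_{\mathbb R}|F-\varphi|^2\Big\}.\tag{12}$$
Cauchy–Schwarz and the orthogonality of monomials give
$$|F(\vartheta+z)-F(\vartheta)|^2\le V_\vartheta(F)e^{|z|^2},\qquad V_\vartheta(F)\le\frac1\pi\int_{\mathbb C}|F(\vartheta+z)|^2e^{-|z|^2}\,dx\,dy.\tag{13}$$
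Both bounds below use the differential equation $\varphi'+\kappa z\varphi=0$.

### 4.1 The lower bound

Suppose $F$ makes the braces in (12) at most $s^2\epsilon^2$, with $\epsilon\le1/10$. By convexity we may take $F$ even. Since $|F(1)-F(0)|\ge c$, we have $V_0(F)\ge c$, and so $\epsilon e^{ta}\ge c$. By (13),
$$|F(z)|\le C\epsilon e^{m(z)}.\tag{14}$$

Let $G=F-\varphi$. Then $|G|\le\epsilon$ on $\mathbb R$, and $|G|\le\epsilon e^{Ct}$ on the strip $|y|\le\sqrt t$. The three-lines theorem gives $|G|\le\epsilon e^{C\sqrt t|y|}$ on this strip. Cauchy's estimate then gives $|G''|\le Ct\epsilon$ on $\mathbb R$.

Consider the odd entire function
$$D=F'+\kappa zF=G'+\kappa zG .$$
Since $G'(0)=0$, we have $|D(x)/x|\le Ct\epsilon$ on $\mathbb R$. Also $|D(z)/z|\le C\epsilon e^{m(z)}$ everywhere. For $|z|\ge1$ this follows from (14) and Cauchy's estimate on discs of radius $1/|z|$. For $|z|<1$ it follows from the maximum principle.

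Hence, for a suitable $C$,
$$z\longmapsto\frac1t\log\frac{|D(\sqrt t\,z)|}{Ct\epsilon\,|\sqrt t\,z|}$$
belongs to $\mathcal S$. By the definition of $\mathcal E$, for $y\ge0$,
$$|D(iy)|e^{-\kappa y^2/2}\le Ct\epsilon\,y\,\min\{e^{t\mathcal E},\ e^{ta-(\kappa-1)y^2/2}\}.$$
Now $(F/\varphi)'=D/\varphi$, and $F/\varphi\to0$ along the imaginary axis because $\kappa>1$. Therefore
$$\frac9{10}\le F(0)\le\int_0^\infty|D(iy)|e^{-\kappa y^2/2}\,dy\le Ct^2\epsilon e^{t\mathcal E}.$$
By Corollary 1, $R(n,s)/s^2\ge c\,t^{-4}e^{-2t\mathcal E}$.

### 4.2 The upper bound

We use the one-point form of the Ohsawa–Takegoshi extension theorem [D]. It states that if $U$ is subharmonic on $\mathbb C$ and $U(z_0)>-\infty$, then there is an entire $f$ with
$$f(z_0)=e^{U(z_0)},\qquad\int_{\mathbb C}\frac{|f|^2e^{-2U}}{(1+|z-z_0|^2)^2}\,dx\,dy\le C,$$
where $C$ is absolute.

Fix $u\in\mathcal S$, a point $y_0>0$ with $u(iy_0)>-\infty$, and $q\in(0,1)$. Apply the theorem with $U(z)=\frac{qt}2u(z/\sqrt t)$ and $z_0=i\sqrt t\,y_0$. The three-lines theorem gives $u\le\sqrt{2A}\,|y|$ for $|y|\le\sqrt{2A}$. The mean value inequality on discs of radius $1/(\sqrt t+|z|)$ therefore gives
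$$|f(z)|^2\le C(\sqrt t+|z|)^6e^{qm(z)}\ \text{ on }\mathbb C,\qquad|f(x)|^2\le C(\sqrt t+|x|)^6\ \text{ on }\mathbb R .$$

Since $u$ is upper semicontinuous, the same argument gives $|f|\le e^{o(t)}|f(z_0)|$ on the unit disc about $z_0$. By Cauchy's estimate, $|f|\ge|f(z_0)|/2$ on a smaller concentric disc of radius $e^{-o(t)}$.

Put
$$D(z)=\Big[f(z)\overline{f(-\bar z)}+f(-z)\overline{f(\bar z)}\Big]\frac{\sin^7z}{z^6}.$$
This function is entire, odd and real on $\mathbb R$, and $D(iy)/i\ge0$ for $y\ge0$. With $q'=(1+q)/2$,
$$|D|\le Ct^3\ \text{ on }\mathbb R,\qquad|D(z)|\le Ct^3e^{q'm(z)}\ \text{ on }\mathbb C.$$
The lower bound on $|f|$ near $z_0$ gives
$$I:=\int_0^\infty\frac{D(iy)}ie^{-\kappa y^2/2}\,dy\ge\exp\big\{t\big(qu(iy_0)-\kappa y_0^2/2-o(1)\big)\big\}.$$

Define the even, real entire function
$$F(z)=\varphi(z)\Big(1+\frac1I\int_0^z\frac{D(\zeta)}{\varphi(\zeta)}\,d\zeta\Big).$$
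By the choice of $I$, for $y\ge0$,
$$F(iy)=\frac{e^{\kappa y^2/2}}I\int_y^\infty\frac{D(iv)}ie^{-\kappa v^2/2}\,dv,\qquad\text{so}\qquad|F(iy)|\le\frac{Ct^3}Ie^{q'm(iy)}.$$
Now integrate $(F/\varphi)'=D/(I\varphi)$ horizontally from $iy$. For $\xi$ between $0$ and $x$,
$$|\varphi(x+iy)/\varphi(\xi+iy)|\le e^{-\kappa(x-\xi)^2/2},$$
and $m$ is nondecreasing in $|x|$. It follows that
$$\sup_{\mathbb R}|F-\varphi|\le Ct^3/I,\qquad|F(z)|\le Ct^3e^{q'm(z)}/I .$$
Since $q'<1$, (12) and (13) give $M(n,s)\le Cs^2t^6/I^2$. Letting $q\uparrow1$ and optimizing over $u$ and $y_0$ yields
$$R(n,s)/s^2\le e^{-2t\mathcal E+o(t)}.$$

In Pensky's model, use the estimator $s^{-1}\big(\sum\psi(Y_i)-(n-s)F(0)\big)$. Its mean is $\int Ff_0$, and its variance is at most
$$s^{-2}\Big(nV_0(F)+s\sup_\vartheta V_\vartheta(F)+4s\sup_{\mathbb R}F^2\Big).$$
The last term contributes $O(1/s)$, which is negligible because $\mathcal E\le a<A$. So the same rate is attained there.

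### 4.3 The exponent

*Strict improvement.* Put $h=\sqrt{2a}$ and
$$k(z)=|y|+\eta\log\left|\frac{\cosh h-\cos z}{\cosh h+1}\right|.$$
This function is subharmonic, is at most $(1+\eta)|y|$, and is negative near $\pm ih$. Fix $\eta>0$ so small that $k(ih/\kappa)>0$.

We have $h<\sqrt{2A}$. Moreover,
$$a+|z|^2/2-h|y|=\tfrac12\big(x^2+(|y|-h)^2\big)\ge c|y|$$
outside any fixed neighbourhood of $\pm ih$. Hence $h|y|+\delta k\in\mathcal S$ for small $\delta>0$. Evaluating at $ih/\kappa$ gives $\mathcal E>a/\kappa$.

*The arctangent bound.* By scaling, $\gamma$ is the value of the same extremal problem with $(a,A)$ replaced by $(1,A')$, where $A'=\nu/(2\nu-1)$. We work with this problem from now on.

Let $b=2/\sqrt\pi$ and $\Omega=\{y^2<x^2+b^2\}$. The principal root $\sqrt{z^2+2b^2}=p+iq$ is holomorphic near $\overline\Omega$. For $y\ge0$ define
$$U(z)=\operatorname{Im}\int_0^z\sqrt{\zeta^2+2b^2}\,d\zeta\quad\text{in }\Omega,\qquad U(z)=1+|z|^2/2\quad\text{outside }\Omega,$$
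and extend $U$ evenly in $y$.

In the upper half of $\Omega$ we have $\nabla U=(q,p)$. On the bounding hyperbola, $p+iq=y+ix$. Also
$$\int_0^b\sqrt{2b^2-v^2}\,dv=1+b^2/2.$$
So $U$ is $C^1$ across the hyperbola.

In the upper half of $\Omega$, the relations $pq=xy$ and $p^2-q^2\ge y^2-x^2$ imply $p\ge y$ and $|q|\le|x|$. Integrating vertically from the real axis and from the hyperbola gives
$$y^2/2\le U\le1+|z|^2/2 .$$

For admissible $u$, the function $u-U$ is subharmonic in $\Omega\cap\{y>0\}$, is bounded above by $A'$, and is nonpositive on the boundary. The Phragmén–Lindelöf principle gives $u\le U$ there. Outside $\Omega$ this holds by definition.

The maximum of $U(iy)-\kappa y^2/2$ occurs where $\sqrt{2b^2-y^2}=\kappa y$, and it equals $b^2\arctan(1/\kappa)$. Thus
$$\gamma\le\frac4\pi\arctan\frac1\kappa .$$

*The limit.* Fix $\delta\in(0,1/2)$ and a large $X$. Choose an odd, bounded, smooth function $\chi$ with
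$$0\le\chi'\le1,\qquad\chi(x)=x\ \text{ for }|x|\le X,\qquad|\chi\chi''|\le\delta .$$
For example, for $x\ge X$ solve $\chi'=\zeta(\log(\chi/X))$. Here $\zeta$ is smooth, equals $1$ on $(-\infty,0]$, decreases to $0$ on a finite interval, and satisfies $|\zeta'|\le\delta$.

For $y>0$, the function $(x,y)\mapsto U(\chi(x),y)$ is locally $C^{1,1}$, with Laplacian
$$\chi'^2U_{xx}+U_{yy}+\chi''U_x .$$
The last term is at least $-\delta$, since $|U_x(\chi,y)|\le|\chi|$. When $(\chi,y)\notin\Omega$, the first two terms are nonnegative. When $(\chi,y)\in\Omega$, they sum to $-(1-\chi'^2)U_{xx}$, which vanishes unless $|\chi|\ge X$. In the upper half of $\Omega$,
$$U_{xx}=\operatorname{Im}\frac z{\sqrt{z^2+2b^2}}\longrightarrow0\qquad\text{as }|x|\to\infty .$$
So for large $X$ the Laplacian is at least $-2\delta$.

It follows that
$$u(x,y)=(1-2\delta)\,U(\chi(x),y)+\delta y^2$$
is subharmonic off $\mathbb R$. It is continuous, nonnegative and zero on $\mathbb R$, so it is subharmonic on $\mathbb C$. Finally,
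$$u\le1+\chi(x)^2/2+y^2/2,$$
so $u$ is admissible once $A'$ is large. Since $A'\to\infty$ as $\nu\downarrow1/2$, and $u(iy)\ge(1-2\delta)U(iy)$, letting $\delta\to0$ proves the limit. ∎

## References

- [BL] L. Brown, M. Low. A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24 (1996).
- [CC] O. Collier, L. Comminges. Minimax optimal estimators for general additive functional estimation. arXiv:1908.11070.
- [CCT17] O. Collier, L. Comminges, A. Tsybakov. Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.* 45 (2017).
- [CCT20] O. Collier, L. Comminges, A. Tsybakov. On estimation of nonsmooth functionals of sparse normal means. *Bernoulli* 26 (2020).
- [CCTV] O. Collier, L. Comminges, A. Tsybakov, N. Verzelen. Optimal adaptive estimation of linear functionals under sparsity. *Ann. Statist.* 46 (2018).
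- [CL04] T. Cai, M. Low. Minimax estimation of linear functionals over nonconvex parameter spaces. *Ann. Statist.* 32 (2004).
- [CL05] T. Cai, M. Low. On adaptive estimation of linear functionals. *Ann. Statist.* 33 (2005).
- [CL11] T. Cai, M. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39 (2011).
- [D] J.-P. Demailly. On the Ohsawa–Takegoshi–Manivel $L^2$ extension theorem. In *Complex Analysis and Geometry*, Progr. Math. 188 (2000).
- [DL] D. Donoho, R. Liu. Geometrizing rates of convergence II, III. *Ann. Statist.* 19 (1991).
- [F] K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39 (1953).
- [H] J. Hájek. Asymptotic normality of simple linear rank statistics under alternatives. *Ann. Math. Statist.* 39 (1968).
- [HS] P. Halmos, L. Savage. Application of the Radon–Nikodym theorem to the theory of sufficient statistics. *Ann. Math. Statist.* 20 (1949).
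- [IK] I. Ibragimov, R. Khas'minskii. On nonparametric estimation of the value of a linear functional in Gaussian white noise. *Theory Probab. Appl.* 29 (1985).
- [JN09] A. Juditsky, A. Nemirovski. Nonparametric estimation by convex programming. *Ann. Statist.* 37 (2009).
- [JN18] A. Juditsky, A. Nemirovski. Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355.
- [L] O. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).
- [P] M. Pensky. Minimax theory of estimation of linear functionals of the deconvolution density with or without sparsity. arXiv:1411.1660.
- [PW] Y. Polyanskiy, Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
- [VV] G. Valiant, P. Valiant. The power of linear estimators. *FOCS* (2011).
- [XH] J. Xie, D. Huang. Minimax and adaptive estimation of general linear functionals under sparsity. arXiv:2509.25595.
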